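\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
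\newcommand{\WXF}{W\mathrm{XF}}
\newcommand{\RCd}{(\mathrm{RC}_d)}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\dash}{\dashrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}
\title[The RIGP over fields avoiding a variety]
{The regular inverse Galois problem over fields avoiding a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W$ be a variety without rational points over a field $k_0$ of characteristic $0$, and let $K$ be existentially closed among the extensions of $k_0$ avoiding $W$. Ye solved the regular inverse Galois problem over $K$ when $W$ is a curve or a subvariety of an abelian variety. We solve it, together with all finite split embedding problems over $K$ in their regular form, whenever $W$ geometrically contains no rationally connected subvariety of dimension at least $2$. This covers all the variety excluding fields given by the existence theorem of Szachniewicz and Ye. For arbitrary $W$ the same conclusion holds, unless some smooth projective rationally connected $K$-variety has a nonempty set of $K$-points that is not Zariski dense. The proof shows that every variety of dimension at most $d$ dominated by a suitable Hurwitz space with many branch points is rationally connected.
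\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A finite group is \emph{regularly realizable} over a field $K$ if it is the group of a Galois extension of $K(t)$ with no new constants. One says that the \emph{regular inverse Galois problem} ($\mathrm{RIGP}$) is solvable over $K$ when all finite groups have this property. For $K=\Q$ this would settle the classical inverse Galois problem, by Hilbert's irreducibility theorem. D\`ebes and Deschamps \cite{DD} conjectured more: over any field, every finite split embedding problem has a regular solution. The definitions are recalled in Section~\ref{sec:prelim}.

Building on Harbater's patching \cite{Har}, Pop \cite{Pop} proved both statements for \emph{large} fields, that is, fields over which the rational points of a smooth connected variety are Zariski dense as soon as there is one. Much less is known for other fields. Koenigsmann \cite{Koe} built fields with no large subfield over which $\mathrm{RIGP}$ is solvable, and Ye \cite{Ye} recently found further examples in model theory.

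To describe them, fix a field $k_0$ of characteristic $0$ and a $k_0$-variety $W$ with $W(k_0)=\varnothing$. We say that $K\supseteq k_0$ \emph{avoids} $W$ when $W(K)=\varnothing$. It is \emph{existentially closed among the fields avoiding $W$} if, in addition, $K\ec F$ whenever $F\supseteq K$ avoids $W$. Here $K\ec F$ means that every $K$-variety with an $F$-point has a $K$-point. Every field avoiding $W$ lies in such a field. When these fields form an elementary class, $W$ is called \emph{excludable} and their theory is written $\WXF$. Johnson and Ye \cite{JY} proved excludability for curves of genus at least $2$. Szachniewicz and Ye \cite{SY} proved it for many varieties of higher dimension, among them the Brody hyperbolic projective varieties over $\Q$ without rational points.

Ye's theorems \cite[Theorems~1.1 and~6.4]{Ye} give $\mathrm{RIGP}$ over these existentially closed fields when $W$ is a curve of positive genus or a subvariety of an abelian variety. The argument uses global $1$-forms, so it does not reach, for instance, a hyperbolic surface in $\PP^3$. Ye asks whether the conclusion holds for all excludable $W$ \cite[Question~6.2(i)]{Ye}. Our main theorem needs no differential forms on $W$, and it allows $W$ to be singular, reducible, or covered by rational curves.

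\begin{theorem}\label{thm:main}
Let $k_0$ be a field of characteristic $0$ and $W$ a $k_0$-variety with $W(k_0)=\varnothing$. Suppose that $W_{\overline{k_0}}$ has no rationally connected subvariety of dimension at least $2$. If $K$ is existentially closed among the fields avoiding $W$, then every finite split embedding problem over $K$ has a regular solution. In particular, $\mathrm{RIGP}$ is solvable over $K$.
\end{theorem}

The hypothesis holds for all curves, for all geometrically integral surfaces that are not geometrically rational, and for all varieties that geometrically contain no rational curve. So Theorem~\ref{thm:main} contains both of Ye's theorems.

The main theorem of \cite{SY} concerns open subsets of projective varieties $\overline W$ that are \emph{geometrically pure}: over $\overline{k_0}$, every rational map from a smooth variety to $\overline W$ is a morphism. Such a variety contains no rational curve, as one sees by composing with $\Af^2\dash\PP^1$. Ye's question therefore has a positive answer for all of them.

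\begin{corollary}\label{cor:wxf}
Let $W$ be an excludable open subvariety of a geometrically pure projective variety. Then $\mathrm{RIGP}$ is solvable over every model of $\WXF$. This applies to every theory $\WXF$ given by \cite[Main Theorem]{SY}.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement with no geometric hypothesis, in which infinitely many varieties may be avoided at once.

\begin{theorem}\label{thm:general}
Let $k_0$ be a field of characteristic $0$ and $\cW$ a collection of $k_0$-varieties of bounded dimension. Let $K$ be existentially closed among the extensions of $k_0$ avoiding every member of $\cW$. Then at least one of the following holds.
\begin{enumerate}
\item Every finite split embedding problem over $K$ has a regular solution.
\item For some $W\in\cW$, there is a rationally connected $K$-subvariety of $W_K$, of dimension at least $2$, whose smooth projective models have a $K$-point.
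\end{enumerate}
\end{theorem}

A model as in (ii) is a smooth projective rationally connected variety whose set of $K$-points is nonempty but not Zariski dense. To our knowledge, no such variety is known in characteristic $0$. We cannot rule one out, so for completely arbitrary $W$ our result remains conditional; see Section~\ref{sec:remaining}.

The reduction to geometry is Ye's: one looks for a variety $V$ parametrizing covers of the line such that $K(V)$ still avoids $W$. What we add is a description of all low-dimensional images of such a variety. For a finite group $G\neq1$, let $H_N$ be the component of the complex Hurwitz space of marked $G$-covers that contains the monodromy tuple made of $N$ blocks $(g,g^{-1})$ for each $g\ne1$. It is a Harbater--Mumford component in the sense of Fried \cite{Fri}.

\begin{theorem}\label{thm:hurwitz}
Let $G\ne1$ be a finite group and $d\geq1$. If $N$ is a sufficiently large multiple of $d+1$, then every complex variety of dimension at most $d$ that receives a dominant rational map from $H_N$ is rationally connected.
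\end{theorem}

Here is the plan of the proof. By Graber--Harris--Starr \cite{GHS}, it suffices to exclude a dominant map to a non-uniruled variety $Y$ with $1\leq\dim Y\leq d$. A degree computation shows that such a map stays dominant when two branch points with inverse monodromy collide. This can be repeated until only boundedly many branch points are left. Linear equivalence on the covering curve then lets us regroup the collapsed pairs, so that $Y$ is dominated by the $(d+1)$st symmetric power of a smaller Hurwitz space. As in \cite{Ye}, a theorem of Landesman and Levy \cite{LL} shows that smooth projective models of this smaller space have no $1$-forms. This forces $d+1$ to divide $\dim Y$.

Sections~\ref{sec:prelim} and~\ref{sec:criterion} contain the reduction, and Section~\ref{sec:construction} the geometry. Section~\ref{sec:comparison} compares the resulting fields with earlier examples.

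\section{Preliminaries for the reduction}\label{sec:prelim}

All fields have characteristic $0$. A variety is a reduced separated scheme of finite type over a field. We say that $X$ \emph{dominates} $Y$ if there is a dominant rational map $X\dash Y$. A variety is \emph{rationally connected} if it is geometrically integral and its smooth projective models are geometrically rationally connected.

A \emph{finite split embedding problem} over $K$ consists of a finite Galois extension $L/K$ and an action of $A=\Gal(L/K)$ on a finite group $G$. A \emph{regular solution} is a Galois extension $F/K(t)$ whose field of constants is $L$, together with an isomorphism $\Gal(F/K(t))\simeq G\rtimes A$ that turns restriction to $L$ into the projection to $A$. For $L=K$ this is a regular realization of $G$.

By Galois descent, the action defines a finite group scheme $\cG$ over $K$, constant over $L$, with $\cG(L)=G$ as a group with $A$-action. In general, a \emph{$K$-form of $G$} is a group scheme over $K$ that becomes isomorphic to the constant group $G$ over $\overline K$.

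\begin{lemma}\label{lem:torsor}
Suppose there is a geometrically connected $\cG$-torsor $E$ over a nonempty open subset $U\subseteq\PP^1_K$. Then the embedding problem has a regular solution.
\end{lemma}

\begin{proof}
The curve $E_L$ is connected and finite \'etale over $U$, of degree $|G|\,|A|$. The actions of $G=\cG(L)$ and of $A$ on $E_L$ combine to a faithful action of $G\rtimes A$ over $U$. So the function field of $E_L$ is Galois over $K(t)$ with group $G\rtimes A$, which acts on $L$ through $A$. Its field of constants is $L$ because $E$ is geometrically connected.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $K$ be existentially closed among the fields avoiding every member of $\cW$, and let $V$ be an integral $K$-variety. If $K(V)$ avoids every member of $\cW$, then $V(K)\neq\varnothing$.
\end{lemma}

\begin{proof}
We have $K\ec K(V)$, and $V$ has a $K(V)$-point.
\end{proof}

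\section{Criterion for avoiding the given variety}\label{sec:criterion}

We use the following standard results on rational curves.

\begin{fact}\label{fact:curves}
Let $Y$ be a smooth connected projective variety over an uncountable algebraically closed field.
\begin{enumerate}
\item If $Y$ is not uniruled, a very general point of $Y$ lies on no rational curve \cite[IV.1]{Kol}.
\item If $Y$ is not rationally connected, it dominates a smooth projective non-uniruled variety of positive dimension \cite[Corollary~1.4]{GHS}.
\item If $C$ is a smooth connected projective curve and $\phi:C\to Y$ satisfies $\deg\phi^*\omega_Y<0$, then every point of $\phi(C)$ lies on a rational curve \cite{MM}, \cite[II.5.8]{Kol}.
\end{enumerate}
\end{fact}

We also use the Lang--Nishimura lemma: a proper $k$-variety has a $k$-point if it receives a rational map from a smooth integral $k$-variety with a $k$-point.

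\begin{definition}
A geometrically integral $k$-variety $V$ \emph{satisfies $\RCd$} if, over every algebraically closed field $\Omega\supseteq k$, every variety of dimension at most $d$ dominated by $V_\Omega$ is rationally connected.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $V/K$ satisfy $\RCd$ and have a smooth projective model with a $K$-point. Let $W/K$ be a variety of dimension at most $d$ with $W(K)=\varnothing$ and $W(K(V))\neq\varnothing$. Then $W$ has a rationally connected $K$-subvariety of dimension at least $2$ whose smooth projective models have a $K$-point.
\end{lemma}

\begin{proof}
Let $Z\subseteq W$ be the closure of the image of a rational map $V\dash W$. It is geometrically integral because $K(Z)\subseteq K(V)$, and it is rationally connected by $\RCd$. A smooth projective model of $Z$ has a $K$-point by the Lang--Nishimura lemma. If $\dim Z\leq1$, this model is $\Spec K$ or $\PP^1_K$. Then $Z$ has a $K$-point, which is impossible.
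\end{proof}

\begin{lemma}\label{lem:specialize}
Let $\Omega\supseteq\overline{k_0}$ be algebraically closed and let $W$ be a $k_0$-variety. If $W_\Omega$ has a rationally connected subvariety of dimension $n$, then so does $W_{\overline{k_0}}$.
\end{lemma}

\begin{proof}
Spread out the subvariety, a smooth projective model, and an isomorphism between dense open subsets of the two, over an integral $\overline{k_0}$-variety. Rational connectedness is an open condition in smooth projective families \cite[IV.3.11]{Kol}. Hence the fiber over a general closed point is the required subvariety.
\end{proof}

\section{Proof of the main theorems and the construction of the parameter space}\label{sec:construction}

The parameter variety has the following properties.

\begin{proposition}\label{prop:parameter}
Let $G\neq1$ be a finite group and $d\geq1$. There is an integer $r=r(G,d)$ such that, for every field $k$ of characteristic $0$ and every $k$-form $\cG$ of $G$, there is a smooth geometrically integral variety $V/k$ with the following properties.
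\begin{enumerate}
\item For every extension $F/k$, a point of $V(F)$ gives a geometrically connected $\cG_F$-torsor over the complement of a divisor of degree $r$ in $\PP^1_F$.
\item The smooth projective models of $V$ have a $k$-point.
\item $V$ satisfies $\RCd$.
\end{enumerate}
\end{proposition}

We first deduce the results on fields.

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Let $d\geq1$ bound the dimensions of the members of $\cW$, and suppose that alternative (ii) of Theorem~\ref{thm:general} fails. Take a finite split embedding problem over $K$, with associated group scheme $\cG$. We may assume $\cG\ne1$. Let $V/K$ be given by Proposition~\ref{prop:parameter}. By Lemma~\ref{lem:criterion}, the field $K(V)$ avoids every member of $\cW$. Lemma~\ref{lem:descent} gives a point of $V(K)$, and Lemma~\ref{lem:torsor} turns the corresponding torsor into a regular solution. This proves Theorem~\ref{thm:general}.

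Under the hypothesis of Theorem~\ref{thm:main}, Lemma~\ref{lem:specialize} excludes alternative (ii) for $\cW=\{W\}$.
\end{proof}

The same proof bounds the ramification independently of the excluded variety; compare \cite[Corollary~4.2]{Ye}.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose $\dim W\leq d$. Then a finite split embedding problem with kernel $G\neq1$ has a regular solution with at most $r(G,d)$ geometric branch points.
\end{corollary}

The rest of this section proves Theorem~\ref{thm:hurwitz} and then Proposition~\ref{prop:parameter}.

\subsection{Marked covers of stable curves}\label{sec:moduli}

Let $\cG$ be a finite group scheme over $k$ and let $r\geq2$. A \emph{marked cover} over a $k$-scheme consists of a stable pointed curve $(P;x_1,\ldots,x_r,\infty)$ of genus $0$ over that scheme, a left $\cG$-torsor $E$ over $P\setminus\{x_1,\ldots,x_r\}$, and a section $e$ of $E$ above $\infty$. We call the $x_i$ the branch points. The curve $P$ may be nodal, but $E$ is unramified at the nodes.

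\begin{fact}\label{fact:moduli}
Marked covers have a quasi-projective fine moduli space $T_r$ over $k$. The morphism $T_r\to\overline M_{0,r+1}$ is \'etale, and it is finite over $M_{0,r+1}$. In particular, $T_r$ is smooth.
\end{fact}

This follows from \cite[\S\S2--3]{ACV}. Indeed, by Abhyankar's lemma a marked cover is a twisted $\cG$-cover in the sense of that paper, untwisted at the nodes and at $\infty$, together with a point above $\infty$. Twisted covers form a Deligne--Mumford stack that is proper and quasi-finite over $\overline M_{0,r+1}$. On the open substack where the nodes are untwisted, deformations of the cover are the same as deformations of the pointed curve. The marking removes all automorphisms. So $T_r$ is a separated \'etale algebraic space of finite type over $\overline M_{0,r+1}$, and hence a quasi-projective scheme.

Put $Q_r=T_r/\fS_r$, where the symmetric group renumbers the branch points. This is a normal variety. Its geometric points are the isomorphism classes of marked covers with unordered branch points, and a family of such covers defines a morphism to $Q_r$.

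From here until \S\ref{sec:arithmetic} we work over $\CC$, with a constant group $G\neq1$. Write $G^*=G\setminus\{1\}$. Let $\Conf_r$ and $\PConf_r$ be the spaces of $r$ distinct points of $\Af^1$, unordered and ordered respectively.

\smallskip
\noindent\textbf{Hurwitz spaces.}
Marked covers of the fixed line $(\PP^1,\infty)$ with $r$ unordered branch points have a fine moduli space $\Hur_r$, finite \'etale over $\Conf_r$. A standard system of loops based at $\infty$ identifies a fiber with the set of tuples $(g_1,\ldots,g_r)\in G^r$ of product $1$. Components of $\Hur_r$ correspond to \emph{braid orbits}, the orbits under the moves
\[
(\ldots,a,b,\ldots)\longmapsto(\ldots,aba^{-1},a,\ldots).
\]
The map $\Hur_r\to Q_r$ has as its image the dense open set where $P$ is smooth, and its fibers are orbits of the connected group of affine transformations. So the components of the two spaces correspond.

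Let $\ba=(a_g)_{g\in G^*}$ be a vector of positive integers. Let $H_\ba$ be the component of the Hurwitz space given by the tuple made of $a_g$ blocks $(g,g^{-1})$ for each $g$. Blocks of product $1$ can be interchanged by braid moves, so their order does not matter. The tuple generates $G$, so the torsor $E_h$ is connected for every $h\in H_\ba$. An integer $n$ also denotes the constant vector with value $n$. Let $V_n$ be the component of $Q_{2n|G^*|}$ dominated by $H_n$.

\smallskip
\noindent\textbf{Limits.}
Let $P_\tau$ be a family of stable pointed curves over a small disc. There is a collapsing map $P_\tau\to P_0$, which pinches some loops to nodes. Since $T_r$ is \'etale over $\overline M_{0,r+1}$, a marked cover of $P_0$ deforms uniquely, and the deformation is its pullback by this map. Conversely, suppose a family of marked covers of the $P_\tau$, $\tau\ne0$, has trivial monodromy along the pinched loops. Then it is pulled back from a marked cover of $P_0$, and it converges to that cover in $T_r$. All limits below are of this kind.

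\smallskip
\noindent\textbf{Gluing.}
Let $(P,E,e)$ and $(P',E',e')$ be marked covers, and let $v\in E$ lie over a smooth point $z\neq\infty$ of $P$. To \emph{attach} the second cover at $v$, identify $\infty\in P'$ with $z$, and identify the two fibers by the $G$-map sending $e'$ to $v$. This works in families. We also allow $E$ to be the trivial torsor over $\PP^1$, with no branch points, provided at least two covers are attached to it. Its \emph{marked sheet} is the component containing $e$. If covers are attached to the marked sheet and the result is smoothed, their tuples are concatenated.

The \emph{$g$-tail} is the marked cover with two branch points and tuple $(g,g^{-1})$. For $n\geq2$, a \emph{comb of type $n$} is obtained by attaching $n$ copies of the $g$-tail, for each $g\in G^*$, to the marked sheet of the trivial torsor. It is a point of $V_n$. Attaching $m\geq2$ points of $V_n$ to the marked sheet gives a morphism
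\begin{equation}\label{eq:theta}
\Theta:\PConf_m\times V_n^{\,m}\longrightarrow V_{mn},
\end{equation}
which is invariant under the diagonal action of $\fS_m$.

Finally, suppose $a_g\leq n$ for all $g$. Let $\Sigma_{\ba,n}$ be the variety parametrizing a point $h\in H_\ba$ together with points
\[
v_{g,i}\in E_h\qquad(g\in G^*,\ 1\leq i\leq n-a_g)
\]
lying over pairwise distinct points of $\Af^1$. It is smooth, and it is irreducible because the $E_h$ are connected. Attaching a $g$-tail at each $v_{g,i}$ gives a morphism
\[
\sigma:\Sigma_{\ba,n}\longrightarrow V_n.
\]
To see that the image lies in $V_n$, take all the $v_{g,i}$ close to $e$ and smooth the nodes. Note that $\Sigma_{n,n}=H_n$.

\subsection{Two facts about Hurwitz spaces}

The first fact classifies braid orbits. Let $s$ be the number of conjugacy classes in $G^*$. Let $\cU$ be the group with generators $[g]$, $g\in G^*$, and relations $[g][h][g]^{-1}=[ghg^{-1}]$. Counting the generators in each class gives a homomorphism $\deg:\cU\to\mathbb Z^s$. The element $[g][g^{-1}]$ commutes with all generators, so it is central and depends only on the conjugacy class of $g$.

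\begin{fact}\label{fact:CP}
There is an integer $M\geq1$ with the following property. The map $(g_1,\ldots,g_r)\mapsto[g_1]\cdots[g_r]$ induces a bijection from the set of braid orbits of tuples in $G^*$ that generate $G$ and have at least $M$ entries in each class, to the set of $u\in\cU$ such that all coordinates of $\deg u$ are at least $M$.
\end{fact}

This is the Conway--Parker theorem \cite[Appendix]{FV} in the form due to Ellenberg, Venkatesh and Westerland; see \cite[Theorem~3.1]{Wood}. The tuples are not required to have product $1$. Fix $M$ and put
\[
\varepsilon=|G|^{-(sM+2)}.
\]

\begin{lemma}\label{lem:count}
Let $\ba'$ be obtained from $\ba$ by lowering one coordinate $a_g$ by $1$, and suppose that all coordinates of $\ba'$ are at least $M$. List the inertia classes of $H_\ba$, with multiplicity, in a sequence that begins with the classes of $g$ and $g^{-1}$, followed by $M$ copies of each class. Let $O$ be the set of tuples in the braid orbit of $H_\ba$ with this sequence of classes, and put
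\[
O'=\{(g_1,\ldots,g_r)\in O:\ g_1g_2=1,\ \langle g_3,\ldots,g_r\rangle=G\}.
\]
Then $|O'|\geq\varepsilon|O|$. For every tuple in $O'$, the tuple $(g_3,\ldots,g_r)$ lies in the braid orbit of $H_{\ba'}$.
\end{lemma}

\begin{proof}
Given a tuple in $O$, set $u=([g][g^{-1}])^{-1}[g_1]\cdots[g_{sM+2}]$. All coordinates of $\deg u$ equal $M$. By Fact~\ref{fact:CP} we can write $u=[h_1]\cdots[h_{sM}]$ with the $h_i$ generating $G$. After braid moves, we may assume that $h_i$ is conjugate to $g_{i+2}$ for all $i$. The tuple
\[
(g,g^{-1},h_1,\ldots,h_{sM},g_{sM+3},\ldots,g_r)
\]
generates $G$ and has the same image in $\cU$ as the given one. By Fact~\ref{fact:CP} it lies in $O'$. This defines a map $O\to O'$ that changes only the first $sM+2$ entries, so its fibers have at most $1/\varepsilon$ elements.

For a tuple in $O'$ we have $[g_1][g_2]=[g][g^{-1}]$. Hence $[g_3]\cdots[g_r]=\prod_{h\in G^*}([h][h^{-1}])^{a'_h}$, and Fact~\ref{fact:CP} gives the last assertion.
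\end{proof}

The second fact is a special case of \cite[Theorem~1.4.2]{LL}, applied to the conjugation rack $G^*$. Let $B_n$ be the space of branch configurations of $H_n$, with each point colored by its inertia class.

\begin{fact}\label{fact:LL}
For all sufficiently large $n$, the branch map $H_n\to B_n$ induces an isomorphism on $H_1(-,\Q)$.
\end{fact}

The following consequence and its proof are due to Ye \cite[\S4]{Ye}.

\begin{lemma}\label{lem:q}
For all sufficiently large $n$, a smooth projective model $Z$ of $V_n$ satisfies $H^1(Z,\mathcal O_Z)=0$.
\end{lemma}

\begin{proof}
For a smooth variety, the weight-one part of $H^1(-,\Q)$ is the first cohomology of any smooth compactification, and pullback is strictly compatible with weights \cite{Del}. Since $B_n$ is open in an affine space, its weight-one part is zero. By Fact~\ref{fact:LL} the same holds for $H_n$. So a smooth projective model of $H_n$ has no nonzero $1$-form. It dominates $Z$, so neither does $Z$, and Hodge symmetry gives the result.
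\end{proof}

\subsection{Rational maps to non-uniruled varieties}

In this subsection $Y$ is a smooth connected projective complex variety of dimension $p\geq1$ that is not uniruled. Given a rational map $f:X\dash Y$, write $\Gamma_f\subseteq X\times Y$ for the closure of its graph. Call a subset of $X$ \emph{horizontal} if the values of $f$, at those points of the subset where $f$ is defined, are Zariski dense in $Y$.

The first lemma is a form of the well-known fact that maps to non-uniruled varieties are almost holomorphic.

\begin{lemma}\label{lem:almost}
Let $X$ be a normal variety that is the image of a smooth irreducible variety under a finite morphism. Let $f:X\dash Y$ be dominant. There is a dense open subset $Y_0\subseteq Y$ with the following properties.
\begin{enumerate}
\item If $(x,y)\in\Gamma_f$ and $y\in Y_0$, then $f$ is defined at $x$ and $f(x)=y$.
\item Let $y\in Y_0$ lie on no rational curve, and let $\Pi\subseteq X$ be a subvariety isomorphic to a product of projective spaces. If $f$ is defined with value $y$ at one point of $\Pi$, then the same holds at every point of $\Pi$.
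\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\to X$ be finite and surjective with $T$ smooth and irreducible. Choose a sequence of blow-ups with smooth centers $T'\to T$ such that $f$ induces a morphism $f':T'\to Y$. The image of the proper map $T'\to X\times Y$ is $\Gamma_f$. So the fiber $\Gamma_x\subseteq Y$ of $\Gamma_f$ over $x$ is the union of the sets $f'(T'_t)$, for the finitely many $t\in T$ above $x$. Each $T'_t$ is rationally chain connected, by induction on the number of blow-ups.

If $f$ is not defined at $x$, then $\Gamma_x$ is connected and is not a point, by Zariski's main theorem. Every point of $\Gamma_x$ then lies on a rational curve. The union of these $\Gamma_x$ is constructible, so it is not dense, by Fact~\ref{fact:curves}(i). Let $Y_0$ be the complement of its closure. This proves (i).

In (ii), any two points of $\Pi$ are joined by a rational curve. So the rational map $f|_\Pi$ is constant with value $y$. Thus $\Pi\times\{y\}\subseteq\Gamma_f$, and (i) applies.
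\end{proof}

The next lemma is the main estimate. Its bound does not depend on the number of variables. The idea of testing along a coordinate direction outside $I$ is borrowed from proofs of stability of tautological bundles, such as \cite{Sta}.

\begin{lemma}\label{lem:degree}
Let $\pi:X\to(\PP^1)^n$ be a finite surjective morphism, \'etale over $\PConf_n$, with $X$ normal and irreducible. Let $\phi:X\dash Y$ be dominant. For $i\neq j$ put $\Delta_{ij}=\{x_i=x_j\}$ and
\[
m_{ij}=\sum_D\deg(D/\Delta_{ij}),
\]
where $D$ runs over the prime divisors of $X$ above $\Delta_{ij}$ that are not horizontal. Then there is a set $I\subseteq\{1,\ldots,n\}$ with $|I|=p$ such that
\[
\sum_{j\notin I\cup\{i\}}m_{ij}\leq p\deg\pi\qquad\text{for every }i\notin I.
\]
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ be the open set where $X$ is smooth and $\phi$ is defined. Its complement has codimension at least $2$. The vector fields $\partial_k=\partial/\partial x_k$ lift to rational vector fields on $X$, which form a basis at the generic point. Since $d\phi$ is generically surjective, there is a set $I$ of size $p$ such that
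\[
\theta=\bigwedge_{k\in I}d\phi(\partial_k)
\]
is a nonzero rational section of $\phi^*\omega_Y^{-1}$ on $X_0$.

Fix $i\notin I$. Let $\ell\simeq\PP^1$ be a very general fiber of the projection forgetting $x_i$, and put $C=\pi^{-1}(\ell)$. Then $C$ is a smooth projective curve in $X_0$, possibly disconnected. Each of its components contains a very general point of $X$. So $\theta$ is not identically zero on any component, and Fact~\ref{fact:curves}(i) and (iii) give
\begin{equation}\label{eq:nef}
\deg(\phi^*\omega_Y|_C)\geq0.
\end{equation}

The line $\ell$ leaves $\PConf_n$ only at general points of the divisors $\Delta_{ij}$ and $\{x_i=\infty\}$. Near a point of $C$ above one of these, with ramification index $\rho$, the variety $X$ has analytic coordinates $u$ and $(x_k)_{k\neq i}$, where
\[
u^\rho=x_i-x_j\qquad\text{or}\qquad u^\rho=1/x_i.
\]
In the second case, every $\partial_k$ with $k\neq i$ is a coordinate vector field. In the first case, this holds for $k\neq i,j$, while $\partial_j$ has a pole of order at most $\rho-1$ along $u=0$. So $\theta|_C$ has poles only above the $\Delta_{ij}$ with $j\in I$. Their total order is at most $p\deg\pi$.

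Now let $j\notin I\cup\{i\}$, and let $D$ be a non-horizontal divisor above $\Delta_{ij}$. The fields $\partial_k$, $k\in I$, are tangent to $D$, and the differential of $\phi|_D$ has rank less than $p$. Hence $\theta$ vanishes at the $\deg(D/\Delta_{ij})$ points of $C\cap D$. Counting zeros and poles gives
\[
-\deg(\phi^*\omega_Y|_C)\geq\sum_{j\notin I\cup\{i\}}m_{ij}-p\deg\pi.
\]
Together with \eqref{eq:nef}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $Z$ be a smooth connected projective variety with $H^1(Z,\mathcal O_Z)=0$. If there is a dominant $\fS_m$-invariant rational map $F:Z^m\dash Y$, then $m$ divides $p$.
\end{lemma}

\begin{proof}
The pullback of a very ample line bundle on $Y$ is defined outside codimension $2$, so it extends uniquely to a line bundle $\mathcal M$ on $Z^m$. Its Iitaka dimension satisfies $\kappa(\mathcal M)\geq p$. By Lemma~\ref{lem:almost}(i), a general fiber of $F$, taken in the domain of definition, is projective. The bundle $\mathcal M$ is trivial on it, so ratios of sections of powers of $\mathcal M$ are constant on its components. Thus $\kappa(\mathcal M)=p$.

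Since $H^1(Z,\mathcal O_Z)=0$, we have $\Pic(Z^m)=\Pic(Z)^m$. By symmetry, $\mathcal M\simeq\mathcal A^{\boxtimes m}$ for some line bundle $\mathcal A$ on $Z$. The K\"unneth formula gives $h^0(\mathcal M^{\otimes k})=h^0(\mathcal A^{\otimes k})^m$ for all $k$. Hence $p=m\,\kappa(\mathcal A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hurwitz}}

\begin{proof}
Fix an integer
\[
n_0\geq\max(M,\ 1+3d/\varepsilon),
\]
and let $\gamma$ be the genus of the covering curves parametrized by $H_{n_0}$. Write $N=(d+1)n_1$. We assume that $n_1\geq n_0+\gamma$ and that Lemma~\ref{lem:q} applies to $n_1$.

Suppose the theorem fails for this $N$. By Fact~\ref{fact:curves}(ii), the variety $H_N$ dominates a smooth projective non-uniruled $Y$ of dimension $p$ with $1\leq p\leq d$. The affine group is a rational variety, so by Fact~\ref{fact:curves}(i) this map is constant on its very general orbits. It therefore factors through a dominant rational map
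\[
f:V_N\dash Y.
\]
A component of $T_{2N|G^*|}$ is finite and surjective over $V_N$, so Lemma~\ref{lem:almost} applies to $f$. Let $Y_0$ be the open set it provides.

\smallskip
\noindent\emph{Step 1: The set $\sigma(\Sigma_{n_0,N})$ is horizontal.}
The set $\sigma(\Sigma_{N,N})$ is dense and open in $V_N$, so it is horizontal. We lower the coordinates one at a time. Let $\ba'$ be obtained from $\ba$ by lowering $a_g$ by $1$, where all coordinates of both vectors lie between $n_0$ and $N$. Assume that $\sigma(\Sigma_{\ba,N})$ is horizontal and, for a contradiction, that $\sigma(\Sigma_{\ba',N})$ is not.

Let $r$ be the number of branch points of $H_\ba$, and let $l$ be the number of attached tails. List the inertia classes of $H_\ba$ with multiplicity as $c(1),\ldots,c(r)$. Let $\Sigma'\to\Sigma_{\ba,N}$ be the finite \'etale cover that parametrizes numberings $x_1,\ldots,x_r$ of the branch points in which $x_i$ has class $c(i)$. Recording the $x_i$ and the positions of the tails makes $\Sigma'$ a finite \'etale cover of $\PConf_{r+l}$. Let
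\[
\pi:X\longrightarrow(\PP^1)^{r+l}
\]
be the normalization in $\Sigma'$. The variety $X$ may be disconnected, but $\phi=f\circ\sigma$ is a dominant rational map on each component. Define $m_{ij}$ as in Lemma~\ref{lem:degree}, summing over all components.

Put $J=\{i:g\in c(i)\}$ and $J'=\{j:g^{-1}\in c(j)\}$. These sets have the same size $\nu$, and $\nu\geq a_g>n_0$. We claim that
\begin{equation}\label{eq:lower}
m_{ij}\geq\varepsilon\deg\pi\qquad(i\in J,\ j\in J',\ i\neq j).
\end{equation}

Choose a base configuration near a general point of $\Delta_{ij}$, and a small disc in $\Af^1$ containing $x_i$, $x_j$ and no other point of the configuration. Choose standard loops so that the first two go around $x_i$ and $x_j$, their product goes around the disc, and the next $sM$ go around $M$ branch points of each class. The fiber of $\pi$ then maps $|G|^l$-to-one onto the set $O$ of Lemma~\ref{lem:count}. So at least $\varepsilon\deg\pi$ of its points lie above $O'$.

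A small loop around $\Delta_{ij}$ conjugates $g_1$ and $g_2$ by $g_1g_2$ and changes nothing else. It therefore fixes the points above $O'$, and the corresponding local sheets of $\pi$ extend across $\Delta_{ij}$ without ramification. Each such sheet meets the preimage of $\Delta_{ij}$ in an analytic open subset $D^\circ$ of a prime divisor $D$.

As a point of the sheet tends to $x\in D^\circ$, the loop around the disc is pinched. Its monodromy is trivial, so the corresponding covers have a limit $\xi_x\in V_N$. The main component of $\xi_x$ has tuple $(g_3,\ldots,g_r)$ and hence belongs to $H_{\ba'}$, by Lemma~\ref{lem:count}. Since $g_1$ is conjugate to $g$, the new component is a $g$-tail attached at a suitable point of the torsor. Thus $\xi_x\in\sigma(\Sigma_{\ba',N})$.

If $\phi$ is defined at $x$, then $(\xi_x,\phi(x))\in\Gamma_f$ by continuity. If moreover $\phi(x)\in Y_0$, then $f$ is defined at $\xi_x$ with value $\phi(x)$. Were $D$ horizontal, these values would be Zariski dense in $Y$, contrary to our assumption on $\sigma(\Sigma_{\ba',N})$. So none of these divisors is horizontal. Their degrees over $\Delta_{ij}$ add up to at least the number of sheets considered, which proves \eqref{eq:lower}.

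For an upper bound, apply Lemma~\ref{lem:degree} to a component of $X$, of degree $\delta$ say, and let $I$ be the resulting set. At most $2p\nu$ pairs $(i,j)\in J\times J'$ have an index in $I$, and the component contributes at most $\delta$ to each of these $m_{ij}$. Its contribution to all other pairs is at most $p\nu\delta$ in total. Summing over the components and using \eqref{eq:lower}, we obtain
\[
\nu(\nu-1)\,\varepsilon\deg\pi\ \leq\sum_{\substack{(i,j)\in J\times J'\\ i\ne j}}m_{ij}\ \leq\ 3p\nu\deg\pi.
\]
Hence $\nu\leq1+3d/\varepsilon\leq n_0$, a contradiction. This completes Step~1.

\smallskip
\noindent\emph{Step 2: Moving most tails to the marked point.}
Let $\overline E\to H_{n_0}$ be the family of smooth projective covering curves, with its section $e$. Let $\cS$ be the fiber product over $H_{n_0}$ of copies of $\Sym^{N-n_0}(\overline E/H_{n_0})$, one for each $g\in G^*$. This is a smooth irreducible variety. Its points are pairs $(h,(D_g)_g)$, where each $D_g$ is an effective divisor of degree $N-n_0$ on $\overline E_h$.

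Setting $D_g=\sum_iv_{g,i}$ identifies a dense open subset of $\cS$ with the quotient of $\Sigma_{n_0,N}$ by the permutations of tails of the same type. The morphism $\sigma$ is invariant under these permutations. By Step~1, the composite $f\circ\sigma$ therefore induces a dominant rational map
\[
\psi:\cS\dash Y.
\]
Shrink $Y_0$ so that Lemma~\ref{lem:almost} also holds for $\psi$.

Let $\cS'\subseteq\cS$ be the irreducible closed subset where $D_g\geq dn_1e$ for all $g$. At any point of $\cS$ we have
\[
\deg(D_g-dn_1e)=n_1-n_0\geq\gamma.
\]
By Riemann--Roch, the product of linear systems $\prod_g|D_g|$ meets $\cS'$. A very general point of $Y$ is a value of $\psi$, so Lemma~\ref{lem:almost}(ii) shows that it is a value of $\psi$ at a point of $\cS'$. Thus $\cS'$ is horizontal for $\psi$.

The morphism
\[
\iota:\Sigma_{n_0,n_1}\longrightarrow\cS',\qquad D_g=\sum_iv_{g,i}+dn_1e,
\]
is dominant. Hence there is a dense open set of points $\zeta\in\Sigma_{n_0,n_1}$ such that $\psi$ is defined at $\iota(\zeta)$ with value in $Y_0$, and these values are Zariski dense in $Y$.

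\smallskip
\noindent\emph{Step 3: Regrouping the tails.}
Take such a point $\zeta$, lying over $h\in H_{n_0}$, and put $y=\psi(\iota(\zeta))$. Choose distinct complex numbers $z_{g,i}$ for $g\in G^*$ and $1\leq i\leq n_1$. Let $\xi_0\in V_{n_1}$ be the comb with a $g$-tail at each $z_{g,i}$.

The torsor $E_h$ is trivial over a disc around $\infty$. For small $\tau\neq0$, enlarge $\zeta$ to a point $\zeta_\tau\in\Sigma_{n_0,N}$ by adding, for each $g$, the points of the local sheet through $e$ that lie above
\[
\mu/\tau+z_{g,i}\qquad(1\leq\mu\leq d,\ 1\leq i\leq n_1).
\]
As $\tau\to0$, the image of $\zeta_\tau$ in $\cS$ tends to $\iota(\zeta)$. So the value of $\psi$ there tends to $y$.

We now compute the limit in $V_N$. The stable limit of the base curve has a component with coordinate $\tau x$, which contains $\infty$ and has nodes at $0,1,\ldots,d$. The component attached at $\mu$, for $0\leq\mu\leq d$, has coordinate $x-\mu/\tau$. All pinched loops lie in the disc over which $E_h$ is trivial. Hence
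\[
\lim_{\tau\to0}\sigma(\zeta_\tau)=\Theta\bigl((0,1,\ldots,d);\ \sigma(\zeta),\xi_0,\ldots,\xi_0\bigr),
\]
where $\Theta$ is the map \eqref{eq:theta} for $m=d+1$ and $n=n_1$. The pair formed by this limit and $y$ lies in $\Gamma_f$. By Lemma~\ref{lem:almost}(i), the map $f$ is defined at the limit and has value $y$. So the image of $\Theta$ is horizontal.

\smallskip
\noindent\emph{Step 4: The contradiction.}
By Step~3, the composite
\[
f\circ\Theta:\PConf_{d+1}\times V_{n_1}^{\,d+1}\dash Y
\]
is a dominant rational map. Its value at a very general point lies on no rational curve, and $\PConf_{d+1}$ is open in an affine space. So it is independent of the first factor. The invariance of $\Theta$ then shows that the induced dominant map $V_{n_1}^{\,d+1}\dash Y$ is $\fS_{d+1}$-invariant. By Lemmas~\ref{lem:q} and~\ref{lem:symmetric}, $d+1$ divides $p$. This contradicts $1\leq p\leq d$.
\end{proof}

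\subsection{Proof of Proposition~\ref{prop:parameter}}\label{sec:arithmetic}

It remains to descend $V_N$ to $k$ and to find a rational point. We do both by constructing a comb over $k$. Gluing cyclic covers in this way goes back to Harbater \cite{Har}. For its use with Harbater--Mumford components see \cite{Fri,DE}, and for nonconstant group schemes see Moret-Bailly \cite{MB}.

\begin{proof}
Choose $N\geq2$ as in Theorem~\ref{thm:hurwitz} and put $r=2N|G^*|$. Form $T_r$ and $Q_r$ over $k$ for the group scheme $\cG$.

Let $n=|G|$, and let $\Lambda$ be the finite \'etale $k$-scheme of nontrivial homomorphisms $\mu_n\to\cG$. The equation $u^n=x/(x-1)$ defines a $\mu_n$-torsor over $\PP^1\setminus\{0,1\}$, marked by $u=1$ above $\infty$. Pushing it forward along the universal homomorphism gives a marked cover over $\Lambda$ with two branch points. Since $k$ is infinite, the disjoint union of $N$ copies of $\Lambda$ embeds in $\Af^1_k$. Attach the covers just constructed, along this subscheme, to the marked sheet of the trivial torsor. The result is a marked cover $\xi$ over $k$ whose unordered branch points form an \'etale divisor of degree $r$.

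Let $R$ be the $\fS_r$-torsor over $k$ of numberings of this divisor. Then $\xi$ gives an equivariant morphism $R\to T_r$, and hence a $k$-point of the twist $(T_r\times R)/\fS_r$. The twist is smooth, so its connected component $T$ through this point is geometrically integral. The image of $T$ in $Q_r$ is a geometrically integral component $V'$.

Let $\Omega\supseteq k$ be algebraically closed. Then $\cG_\Omega$ is constant, so $(Q_r)_\Omega$ and its components are defined over $\overline\Q$. A primitive $n$th root of unity identifies $\Lambda(\Omega)$ with $G^*$, and $\xi$ becomes a comb of type $N$. These combs form an irreducible family defined over $\overline\Q$. Hence $V'_\Omega$ and the complex variety $V_N$ are base changes of the same $\overline\Q$-variety.

Since $r\geq3$, the group $\fS_r$ acts freely on a dense open subset of $M_{0,r+1}$. Let $V\subseteq V'$ be the corresponding dense open subset. Over $V$ the map $T_r\to Q_r$ is an $\fS_r$-torsor. So $V$ is smooth, and the universal cover descends to it. A point of $V(F)$ gives a smooth curve of genus $0$ with the $F$-point $\infty$, that is, a copy of $\PP^1_F$, and a $\cG_F$-torsor on the complement of a divisor of degree $r$. The torsor is geometrically connected because the tuple defining $H_N$ generates $G$. This proves (i).

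The smooth variety $T$ has a $k$-point and dominates $V$. The Lang--Nishimura lemma gives (ii).

For (iii), a dominant rational map from $V_\Omega$ to a variety of dimension at most $d$ is defined over a countable algebraically closed subfield of $\Omega$. Embed this subfield in $\CC$ over $\overline\Q$. The target is then dominated by $H_N$, so it is rationally connected by Theorem~\ref{thm:hurwitz}. Rational connectedness is unchanged by extensions of algebraically closed fields, and (iii) follows.
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

Koenigsmann's fields \cite{Koe} are composita of function fields of curves. Ye \cite[Remark~4.4]{Ye} obtains fields solving $\mathrm{RIGP}$ over which a whole collection of curves of positive genus acquires no new points. Proposition~\ref{prop:parameter} gives the analogous statement in any bounded dimension.

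\begin{theorem}\label{thm:compositum}
Let $k_0$ be a field of characteristic $0$ and let $d\geq1$. There is a regular extension $K/k_0$ with the following properties.
\begin{enumerate}
\item $\mathrm{RIGP}$ is solvable over $K$.
\item Every finitely generated subextension of transcendence degree at most $d$ is the function field of a smooth projective rationally connected variety with a $k_0$-point.
\end{enumerate}
In particular, $W(K)=W(k_0)$ for every $k_0$-variety $W$ of dimension at most $d$ that admits no nonconstant rational map from $\PP^1$ over $\overline{k_0}$.
\end{theorem}

\begin{proof}
We first check that if $X_1$ and $X_2$ satisfy $\RCd$, then so does $X_1\times X_2$. We may work over an uncountable algebraically closed field. Let $f$ be a dominant rational map from the product to a smooth projective non-uniruled $Y$ of dimension at most $d$. For a very general point $(x_1,x_2)$, the closure of $f(X_1\times\{x_2\})$ is rationally connected and contains a point lying on no rational curve. It is therefore a point. The same holds for $\{x_1\}\times X_2$. So $df$ vanishes and $Y$ is a point. Fact~\ref{fact:curves}(ii) gives the claim.

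Now enumerate the nontrivial finite groups, and let $X_1,X_2,\ldots$ be the varieties given by Proposition~\ref{prop:parameter} for the corresponding constant group schemes over $k_0$. Put
\[
K=\bigcup_n k_0(X_1\times\cdots\times X_n).
\]
Each $X_i$ has a $K$-point, which gives (i). Each finite product satisfies $\RCd$ and has a smooth projective model with a $k_0$-point. With the Lang--Nishimura lemma, this gives (ii). For the last assertion, apply (ii) to the residue field of a $K$-point of $W$.
\end{proof}

\begin{remark}
Here is a concrete case of Theorem~\ref{thm:main} outside the scope of \cite{Pop} and \cite{Ye}. Let $X$ be Beauville's surface, a quotient of the square of the Fermat quintic curve by a free action of $(\mathbb Z/5)^2$ \cite[Chapter~X]{Bea}. Take a number field $k_0$ over which the action is defined and $X(k_0)\neq\varnothing$. The set $X(k_0)$ is finite, by the theorems of Chevalley--Weil and Faltings. Put $W=X\setminus X(k_0)$.

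The surface $X$ has no rational curves, so Theorem~\ref{thm:main} applies to $W$. It has no nonzero $1$-forms, so $W$ has no nonconstant map to an abelian variety. Finally, a field avoiding $W$ has no large subfield $L$. Otherwise the finite extension $Lk_0$ would be large, and its points would be Zariski dense in $X$.
\end{remark}

\section{The remaining case}\label{sec:remaining}

Alternative (ii) of Theorem~\ref{thm:general} can be stated in terms of the field alone.

\begin{proposition}\label{prop:density}
Let $K$ and $\cW$ be as in Theorem~\ref{thm:general}. Alternative \textup{(ii)} fails if and only if every smooth projective rationally connected $K$-variety with a $K$-point has a Zariski dense set of $K$-points.
\end{proposition}

\begin{proof}
A model as in alternative (ii) has a dense open subset that embeds in $W_K$, so its $K$-points are not dense. Conversely, let $X$ be a smooth projective rationally connected variety with a $K$-point, and suppose that a dense open subset $V\subseteq X$ has none. By Lemma~\ref{lem:descent}, some $W\in\cW$ has a $K(V)$-point. Since $V$ satisfies $\RCd$ for every $d$, Lemma~\ref{lem:criterion} gives alternative (ii).
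\end{proof}

Thus, for these existentially closed fields, the largeness hypothesis in Pop's theorem needs to be checked only on rationally connected varieties. Whether even that is necessary comes down to a long-standing question.

\begin{question}\label{q:density}
Let $X$ be a smooth projective rationally connected variety over a field $K$ of characteristic $0$. If $X(K)\neq\varnothing$, is $X(K)$ Zariski dense?
\end{question}

As far as we know, this is open even for del Pezzo surfaces of degree one; see \cite{CLOP}. A positive answer in dimension at most $d$ would remove the geometric hypothesis from Theorem~\ref{thm:main} for all $W$ of dimension at most $d$. A positive answer in all dimensions would settle \cite[Question~6.2(i)]{Ye} completely, without any use of excludability. We have not proved these unconditional statements. Our argument does not constrain maps to rationally connected varieties, since inequality \eqref{eq:nef} can fail for them. It also says nothing about general model-complete fields, which are the subject of \cite[Question~6.2(ii)]{Ye}.

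\end{document}
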